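\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Traces of classical operators]{Optimal rearrangement-invariant spaces for traces of classical operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edmunds, Mihula, Musil and Pick found the optimal rearrangement-invariant
(r.i.) ranges of the maximal operators and of the Riesz potential with
respect to Lebesgue measure. We solve this problem for the Riesz potential
with respect to every nonatomic measure under which balls of equal radius
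centred in the support have comparable mass, and for the fractional maximal
operator with respect to Ahlfors regular measures of any dimension. For the
maximal operators we also admit quasi-normed spaces, which can strictly
reduce the optimal range even for Lebesgue measure. As an application we
find the optimal target of every r.i.~Sobolev space of order $m$ on an
Ahlfors regular set of dimension $d<n-m$.
\end{abstract}

\maketitle

\section{Introduction}

How large can a potential, or a maximal function, be on a thin set? If the
set carries a measure $\mu$ and the data come from a space $X$ over $\Rn$, a
complete answer consists in finding the smallest space over $(\Rn,\mu)$ into
which the operator takes $X$.

For Lebesgue measure and rearrangement-invariant (r.i.) spaces the answer was
given by Edmunds, Mihula, Musil and Pick \cite{EMMP}. Their Theorems~3.1, 4.1
and~6.3 decide whether $X$ has a range partner for the Hardy--Littlewood
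maximal operator, the fractional maximal operator $M_\gamma$ and the Riesz
potential $I_\gamma$, and describe the optimal one.

Measures satisfying $\mu(B(x,r))\le Ar^d$ have been studied since the work of
Adams \cite{A} and Maz'ya, and the difficult range is $d<n-\gamma$. Put
$p=(n-d)/\gamma$. Then $M_\gamma\colon L^p\to L^p(\mu)$ by a theorem of Sawyer
\cite{Sa}, and $I_\gamma\colon L^{p,1}\to L^p(\mu)$ by a theorem of Korobkov
and Kristensen \cite{KK}. Cianchi, Pick and Slav\'{\i}kov\'a \cite{CPS},
extending \cite{CP}, characterized the corresponding Sobolev embeddings of
order $m$ when $d\ge n-m$. For $d<n-m$ they obtained a sufficient condition
and sharp results for particular spaces, and they showed that their condition
cannot be necessary without more information on $\mu$. Mihula, Pick and
Spector \cite{MPS} and Kub\'{\i}\v{c}ek \cite{Ku} later proved
Calder\'on-type theorems for the classes of all operators with such endpoint
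behaviour. For an individual operator these again give sufficient conditions.
To our knowledge, the optimal range of a general r.i.~space has remained
unknown when $d<n-\gamma$.

In this paper we determine it for Ahlfors regular measures. For instance, if
$\mu(B(x,r))\approx r^d$ on the support of $\mu$ and $d<n-\gamma$, then the
optimal range $Y$ of $I_\gamma$ on $X$ is given by
\[
\|g\|_{Y'}\approx\Bigl\|\Bigl(\frac1s\int_{s^{d/n}}^\infty
g^{**}(u)^{p'}\dd u\Bigr)^{1/p'}\Bigr\|_{X'(0,\infty)} .
\]
For the Riesz potential we go further and replace $r^d$ by an arbitrary
gauge, which may cross the critical rate $r^{n-\gamma}$ any number of times.
The governing operator then takes functions of one variable to functions of
two, the new variable recording the distance from the support of $\mu$. The
main tool is a two-sided rearrangement inequality (Theorem~\ref{T:Irearr}),
proved without interpolation. It yields the optimal range and domain
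(Theorems~\ref{T:Irange} and~\ref{T:Idomain}), and it contains both
\cite[Theorem~6.3]{EMMP} and the inequality of \cite{KK}.

For the maximal operators we describe, up to constants, which distributions
$M_\gamma f$ can dominate when the distribution of $f$ is given. This extends
\cite[Theorems~3.1 and~4.1]{EMMP} to Ahlfors regular measures and to
quasi-normed spaces. The optimal quasi-norm is an infimum over preimages, a
device used earlier for Hardy and Calder\'on operators in \cite{ST,STZ}. There
are two gains already for Lebesgue measure. For every $\gamma\in(0,n)$ there is
a Banach space $X$ for which our range is strictly smaller than that of
\cite{EMMP}, and the limiting Lorentz--Zygmund range left implicit there can be
computed.

The last section shows that two-sided regularity is enough to complete the
theory of \cite{CPS} for $d<n-m$. We do not treat the Hilbert transform, and
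outside Section~\ref{S:riesz} our results concern power gauges only.

\section{Preliminaries}

All measure spaces are $\sigma$-finite and nonatomic, and simple functions
have supports of finite measure. We write $f^*$, or $f^*_\mu$, for the
nonincreasing rearrangement, $f^{**}(t)=\frac1t\int_0^tf^*$, and $f\prec g$ if
$f^{**}\le g^{**}$. Since
$\int(|f|-\lambda)_+=\sup_tt(f^{**}(t)-\lambda)$,
\begin{equation}\label{E:trunc}
f\prec g\quad\Longrightarrow\quad
\int(|f|-\lambda)_+\le\int(|g|-\lambda)_+,\qquad\lambda>0 .
\end{equation}
The Hardy--Littlewood inequality and Hardy's lemma give
\begin{equation}\label{E:bath}
0\le u\le K,\quad\int u\le Kb\quad\Longrightarrow\quad
\int|g|u\le Kb\,g^{**}(b).
\end{equation}

An \emph{r.i.~norm} is a norm (P1) which is monotone (P2), has the Fatou
property (P3), is finite on characteristic functions of sets of finite measure
(P4), dominates a multiple of the integral over each such set (P5), and
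depends only on $f^*$ (P6). We use the standard facts from \cite{BS} about the
resulting \emph{r.i.~space} $X$, its associate space $X'$ and its fundamental
function $\varphi_X$. In particular $X''=X$,
$\varphi_X(t)\varphi_{X'}(t)=t$, and $f\prec g$ implies $\|f\|_X\le\|g\|_X$.
For $F$ on any measure space, $\|F\|_X$ means the norm of $F^*$ in the
representation space of $X$. By $Y(\sigma')$ we denote the r.i.~space whose
associate norm is $\sigma$.

An \emph{r.i.~quasi-normed space} is defined in the same way from a quasi-norm
on $(0,\infty)$ such that $f^*\le g^*$ implies $\|f\|\le\|g\|$. Dilations are
bounded on it, because $g^*(\cdot/2)$ is equimeasurable with the sum of two
disjoint copies of $g^*$. If an operator is bounded from $X$ to $Y$, then $Y$
is a \emph{range partner} of $X$ and $X$ is a \emph{domain partner} of $Y$.

For $\bA=[\alpha_0,\alpha_\infty]$, let $\ell^{\bA}(t)$ equal
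$(1-\log t)^{\alpha_0}$ if $t<1$ and $(1+\log t)^{\alpha_\infty}$ if $t\ge1$.
The Lorentz--Zygmund space $L^{p,q;\bA}$ is given by
$\|t^{1/p-1/q}\ell^{\bA}(t)f^*(t)\|_{L^q(0,\infty)}$. If $1<p<\infty$ and
$1\le q\le\infty$, it is an r.i.~space up to equivalence, with associate space
$L^{p',q';-\bA}$ \cite{OP}.

A \emph{gauge} is a nondecreasing function
$\omega\colon(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$ such that
\[
\theta(r)=r^n/\omega(r)
\]
is nondecreasing. Both functions are continuous, and
$\omega(\lambda r)\le\lambda^n\omega(r)$ and
$\theta(\lambda r)\le\lambda^n\theta(r)$ for $\lambda\ge1$. We define
$\omega(0)$ and $\omega(\infty)$ as limits. Let $\mu\ne0$ be a Borel measure on
$\Rn$ with support $\Gamma$. It is \emph{upper $\omega$-regular} if
$\mu(B(x,r))\le A\omega(r)$ for all open balls. It is \emph{$\omega$-regular}
if, in addition, $\mu(B(x,r))\ge\omega(r)/A$ for all $x\in\Gamma$ and $r>0$.
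When $\omega(r)=r^d$ we say \emph{$d$-regular}. Compact supports of regular
measures are the $h$-sets of \cite{Br}.

Every nonatomic Radon measure with $\mu(B(x,r))\le C\mu(B(y,r))$ for all
$x,y\in\Gamma$ and $r>0$ is regular. Indeed, covering large balls by small
ones shows that the gauge
$\omega(r)=\inf_{0<\lambda\le1}\lambda^{-n}\mu(B(x_0,\lambda r))$, with
$x_0\in\Gamma$, will do. Spheres, cylinders, periodic arrays of planes and
homogeneous Cantor sets provide examples.

Constants $c,C$ and those implicit in $\lesssim$ and $\approx$ depend only on
$n$, $A$ and the fixed parameters, domains and spaces. For a regular $\mu$ we
fix $x_0\in\Gamma$ and put
\[
t(x)=\omega(|x-x_0|),\qquad g^\#(x)=g^*_\mu(At(x)).
\]

\begin{lemma}\label{L:basic}
Let $\mu$ be $\omega$-regular.
\begin{enumerate}
\item[(i)] $(g^\#)^*_\mu\le g^*_\mu$.
\item[(ii)] If $F\ge0$ is nonincreasing and $0<r\le\infty$, then
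$\int_{B(x_0,r)}F(t(x))\dd\mu\ge A^{-1}\int_0^{\omega(r)}F$.
\item[(iii)] The $\delta$-neighbourhood of $\Gamma\cap B(z,r)$ has Lebesgue
measure at most $C(\theta(\delta)\omega(r)+\delta^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{x\in B(x_0,r):t(x)<b\}$ is a ball $B(x_0,L)$, $L\le\infty$, with
$\omega(L)=\min\{b,\omega(r)\}$. This gives (i), and also (ii) by the layer
cake formula. A maximal $\delta$-separated subset of $\Gamma\cap B(z,r)$ has at
most $A^2\omega(r+\delta)/\omega(\delta/2)\lesssim\omega(r)/\omega(\delta)+1$
points. The balls of radius $2\delta$ around them cover the set in (iii).
\end{proof}

\section{The maximal operators}

In this section $0\le\gamma<n$ and $0<d\le n$, with $d=n$ if $\gamma=0$, and
$\mu$ is $d$-regular. Domain spaces are taken over $(\Rn,\mathrm{d}x)$ and
range spaces over $(\Rn,\mu)$. We use
\[
M_\gamma f(x)=\sup_{r>0}r^{\gamma-n}\int_{B(x,r)}|f(y)|\dd y,
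\]
which is pointwise equivalent to the version with cubes. If $d<n-\gamma$, we
put
\[
p=\frac{n-d}\gamma>1,\qquad Rf(t)=t^{\gamma/d}f^*(t^{n/d}).
\]
In that case Sawyer's theorem \cite{Sa} (see also \cite[Section~1]{MPS}) gives
\begin{equation}\label{E:sawyer}
\|M_\gamma f\|_{L^p(\mu)}\lesssim\|f\|_{L^p(\Rn)} .
\end{equation}
We write $g\lhd f$ if
\[
\begin{cases}
g^*(t)\le\sup_{s\ge t^{n/d}}s^{\gamma/n}f^{**}(s)\ \text{ for all }t>0
&\text{when }d\ge n-\gamma,\\[2pt]
|g|^p\prec(Rf)^p&\text{when }d<n-\gamma .
\end{cases}
\]

\begin{theorem}\label{T:Mrearr}
There is $c>0$ with the following properties.

\textup{(a)} $cM_\gamma f\lhd f$ for every $f$, where $M_\gamma f$ is
rearranged with respect to $\mu$.

\textup{(b)} If $g$ is simple, $\phi^*$ is finite and $g\lhd\phi$, then there
is $f$ on $\Rn$ with
\[
f^*(s)\le\phi^*(cs)\quad\text{and}\quad
(M_\gamma f)^*_\mu(t)\ge cg^*(t/c),\qquad s,t>0 .
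\]
\end{theorem}

For $d\ge n-\gamma$ this is a routine extension of \cite{CKOP}, and for
$d<n-\gamma$ part~(a) is a form of the $K$-inequality used in \cite{MPS}. The
new point is (b) for $d<n-\gamma$. It leads to the optimal ranges.

\begin{theorem}\label{T:Mquasi}
Let $X$ be an r.i.~quasi-normed space and
\[
\varrho(g)=\inf\{\|\phi\|_X:g\lhd\phi\}.
\]
An r.i.~quasi-normed space $Z$ with the Fatou property satisfies
$M_\gamma\colon X\to Z$ if and only if $\|g\|_Z\lesssim\varrho(g)$.

If $\varrho(\chi_{(0,1)})>0$, then $\varrho$ defines an r.i.~quasi-normed
space $O_X$ such that $M_\gamma\colon X\to O_X$, and $O_X$ embeds into every
such $Z$. Otherwise no such $Z$ exists.
\end{theorem}

\begin{theorem}\label{T:Mbanach}
Let $X$ be an r.i.~space such that
\begin{equation}\label{E:Mcond}
\inf_{t\ge1}\varphi_X(t)t^{-\gamma/n}>0\quad\text{and}\quad
\begin{cases}
\chi_{(0,1)}(t)\log\frac1t\in X'&\text{if }d=n-\gamma,\\
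\|\phi^*\|_{L^p(0,1)}\lesssim\|\phi\|_X&\text{if }d<n-\gamma .
\end{cases}
\end{equation}
Then
\[
\sigma(h)=\sup\Bigl\{\int_0^\infty g^*h^*:g\lhd\phi,\ \|\phi\|_X\le1\Bigr\}
\]
is an r.i.~norm, and $Y_X=Y(\sigma')$ is the smallest r.i.~space into which
$M_\gamma$ maps $X$ boundedly. If \eqref{E:Mcond} fails, then no r.i.~space is
a range partner of $X$.
\end{theorem}

For Lebesgue measure, $Y_X$ is therefore the space of
\cite[Theorems~3.1 and~4.1]{EMMP}. The next result shows that $O_X$ can be
smaller.

\begin{theorem}\label{T:strict}
Let $\mu$ be Lebesgue measure and $0<\gamma<n$. There is an r.i.~space $X$
satisfying \eqref{E:Mcond} for which $O_X\subsetneq Y_X$.
\end{theorem}

Our example concerns the limiting Lorentz--Zygmund spaces.

\begin{theorem}\label{T:MLZ}
Let $\gamma>0$, $1\le q\le\infty$ and $\alpha_\infty\ge0$. Put
$V=\ell^{[\min\{\alpha_0,0\},\alpha_\infty]}$, $V(0)=0$ and
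$V(\infty)=\lim_{t\to\infty}V(t)$. The optimal range partner of
$L^{n/\gamma,q;\bA}$ for $M_\gamma$ is given by
\[
\|g\|_Y=\bigl\|\lambda^{1-1/q}\,V(\mu(\{|g|>\lambda\}))\bigr\|_{L^q(0,\infty)},
\]
both among r.i.~spaces and among r.i.~quasi-normed spaces with the Fatou
property. If $\alpha_0<0<\alpha_\infty$, then $Y=L^{\infty,q;\bA-1/q}$.
\end{theorem}

\begin{remark}
For $d=n$ this identifies the space $Y_2$ of \cite[Theorem~4.5]{EMMP}. When
$\alpha_0<0<\alpha_\infty$, it equals the previously known target quoted
before that theorem. The strict improvement asserted for this case in
\cite[Remark~4.6]{EMMP} therefore does not occur.
\end{remark}

We now give the proofs. If $d<n-\gamma$ and $s=t^{n/d}$, then
\begin{equation}\label{E:K}
\int_0^t((Rf)^*)^p\approx\int_0^s(f^*)^p
+t\sup_{u\ge s}\bigl(u^{\gamma/n}f^*(u)\bigr)^p .
\end{equation}
Indeed, the two terms on the right equal $\frac nd\int_0^t(Rf)^p$ and
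$t\sup_{u\ge t}Rf(u)^p$, and $Rf\ge2^{-\gamma/d}Rf(u)$ on $(u/2,u)$.

\begin{proof}[Proof of Theorem~\ref{T:Mrearr}]
(a) Let $s=t^{n/d}$, $f_2=\min\{|f|,f^*(s)\}$ and $f_1=|f|-f_2$. Then
\[
\sup M_\gamma f_2\lesssim\sup_{u>0}u^{\gamma/n}f_2^{**}(u)
\lesssim\sup_{u\ge s}u^{\gamma/n}f^*(u).
\]
If $d<n-\gamma$, we apply \eqref{E:sawyer} to $f_1$ and conclude by
\eqref{E:K}. If $d\ge n-\gamma$, Vitali's covering lemma gives
$\mu(\{M_\gamma f_1>\lambda\})\lesssim(\|f_1\|_1/\lambda)^{d/(n-\gamma)}$.
Hence $(M_\gamma f_1)^*_\mu(t)\lesssim s^{\gamma/n}f^{**}(s)$, as required.

(b) If $d\ge n-\gamma$, let $f$ be radially nonincreasing about $x_0$ with
$f^*=\phi^*$. For $x\in B(x_0,t^{1/d})$ and $r\ge t^{1/d}$ we have
$B(x,2r)\supset B(x_0,r)$, so $M_\gamma f(x)\gtrsim r^\gamma\phi^{**}(r^n)$.
Thus $M_\gamma f\gtrsim g^*(t)$ on a set of $\mu$-measure at least $t/A$.

Let $d<n-\gamma$. For $j,k\in\mathbb Z$ put
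\[
a_k=\phi^*(2^k),\qquad b_k=2^{k\gamma/n}a_k,\qquad
w_j=2^{jp}\,|\{2^j<g^*\le2^{j+1}\}| .
\]
On $[2^{kd/n},2^{(k+1)d/n})$ we have $R\phi\le2b_k$, and the integral of
$(R\phi)^p$ over this interval is at most $2^ka_k^p$. So \eqref{E:trunc} with
$\lambda=2^{(l-1)p}$ gives
\[
\sum_{j\ge l}w_j\le2\sum_{k:\,4b_k>2^l}2^ka_k^p,\qquad l\in\mathbb Z .
\]
Only finitely many $w_j$ are nonzero, and the index set on the right grows as
$l$ decreases. We can therefore distribute the $w_j$ among the indices $k$,
beginning with the largest $j$. This gives $w_{jk}\ge0$, finitely many of them
nonzero, such that
\[
\sum_kw_{jk}=w_j,\qquad\sum_jw_{jk}\le3\cdot2^ka_k^p,\qquad
w_{jk}=0\ \text{ unless }\ 2^j<4b_k .
\]

Consider the pairs with $w_{jk}>0$. As $\Gamma$ is unbounded, there are
pairwise disjoint balls $B_{jk}$ centred in $\Gamma$ with radii
$(2^{-jp}w_{jk})^{1/d}$. Let $E_{jk}$ be the $\delta_{jk}$-neighbourhood of
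$\Gamma\cap B_{jk}$, where
\[
\delta_{jk}=(2^j/a_k)^{1/\gamma}<4^{1/\gamma}2^{k/n}.
\]
Since $n-d=\gamma p$, Lemma~\ref{L:basic}(iii) gives
$|E_{jk}|\lesssim a_k^{-p}w_{jk}+\delta_{jk}^n$. The numbers $\delta_{jk}^n$
are geometric in $j$, so $E_k=\bigcup_jE_{jk}$ satisfies $|E_k|\lesssim2^k$.
Put $f=\max_ka_k\chi_{E_k}$. Then
\[
|\{f>\lambda\}|\lesssim\sum_{k:\,a_k>\lambda}2^k\le2|\{\phi^*>\lambda\}| .
\]
If $x\in\Gamma\cap B_{jk}$, then $B(x,\delta_{jk})\subset E_k$, and so
$M_\gamma f(x)\ge ca_k\delta_{jk}^\gamma=c2^j$. Consequently
\[
\mu(\{M_\gamma f\ge c2^l\})\ge A^{-1}\sum_{j\ge l}2^{-jp}w_j
=A^{-1}|\{g^*>2^l\}|,\qquad l\in\mathbb Z .
\]
The last two displays prove (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Mquasi}]
Theorem~\ref{T:Mrearr}(a) says that $\varrho(M_\gamma f)\lesssim\|f\|_X$.
Suppose that $M_\gamma\colon X\to Z$ and $g\lhd\phi\in X$. If $g$ is simple,
part~(b) and the boundedness of dilations give
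\[
\|g\|_Z\lesssim\|M_\gamma f\|_Z\lesssim\|f\|_X\lesssim\|\phi\|_X .
\]
The Fatou property extends this to all $g$, which proves the equivalence.

Clearly $\varrho$ is homogeneous and monotone in $g^*$. If $g_i\lhd\phi_i$ for
$i=1,2$, then $\frac14(g_1+g_2)\lhd\phi_1^*+\phi_2^*$. For $d<n-\gamma$ this
follows from Minkowski's inequality. For $d\ge n-\gamma$ we use
$(g_1+g_2)^*(t)\le g_1^*(t/2)+g_2^*(t/2)$ and note that halving $t$ multiplies
the supremum defining $\lhd$ by at most $2^{(n-\gamma)/d}\le2$. So $\varrho$
satisfies the quasi-triangle inequality. It follows that $\varrho$ vanishes on
a nonzero function if and only if it vanishes on $\chi_{(0,1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Mbanach}]
Being a supremum of Lorentz norms, $\sigma$ has all the properties of an
r.i.~norm except possibly (P4). If (P4) holds, then
$\|g\|_{Y_X}\le\varrho(g)$, whence $M_\gamma\colon X\to Y_X$. If an r.i.~space
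$Z$ is a range partner, then $\sigma(h)\lesssim\|h\|_{Z'}$ by
Theorem~\ref{T:Mquasi}, so (P4) holds and $Y_X\hookrightarrow Z$.

Now (P4) means that $K(\phi)=\sup_{g\lhd\phi}\int_0^1g^*$ is bounded on the
unit ball of $X$. The supremum of $\phi^{**}(s)$ over that ball is
$1/\varphi_X(s)$. It thus suffices to show that
\[
K(\phi)\approx\sup_{s\ge1}s^{\gamma/n}\phi^{**}(s)+
\begin{cases}
0&\text{if }d>n-\gamma,\\
\int_0^1\phi^*(s)\log\frac1s\dd s&\text{if }d=n-\gamma,\\
\|\phi^*\|_{L^p(0,1)}&\text{if }d<n-\gamma .
\end{cases}
\]
In the last case, H\"older's inequality and testing with multiples of
$\chi_{(0,1)}$ give $K(\phi)^p=\int_0^1((R\phi)^*)^p$. We then use \eqref{E:K}
and the estimate
$\sup_{s\ge1}s^{\gamma/n}\phi^{**}(s)\lesssim
\int_0^1\phi^*+\sup_{s\ge1}s^{\gamma/n}\phi^*(s)$.

In the other cases put $\beta=(n-\gamma)/d\le1$ and
$\Phi(u)=\int_0^{u^{n/d}}\phi^*$. Then
$K(\phi)=\int_0^1\sup_{u\ge t}u^{-\beta}\Phi(u)\dd t$, and
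\[
t^{-\beta}\Phi(t)\le\sup_{t\le u\le1}u^{-\beta}\Phi(u)
\le\Phi(1)+\beta\int_t^1u^{-\beta-1}\Phi(u)\dd u .
\]
Hence
$K(\phi)\approx\sup_{u\ge1}u^{-\beta}\Phi(u)+\int_0^1u^{-\beta}\Phi(u)\dd u$.
The integral is at most $C\Phi(1)$ if $\beta<1$, and equals
$\frac dn\int_0^1\phi^*(s)\log\frac1s\dd s$ if $\beta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:strict}]
Put $\alpha=\gamma/n$, $h_\phi(s)=s^\alpha\phi^{**}(s)$ and
$\kappa(u)=\min\{u^\alpha,u^{\alpha-1}\}$. For every $\phi$,
\begin{equation}\label{E:kappa}
h_\phi(u)\ge\kappa(u/s)h_\phi(s),\qquad u,s>0 .
\end{equation}
Let $F_1,F_2,\dots$ list the nonempty finite subsets of $\mathbb N$. Order the
pairs $i=(k,l)$ with $l\in F_k$ lexicographically and put $\lambda_i=1/k!$.
Choose numbers $s_i$ increasing to infinity so fast that
\[
\sum_{i\ne i'}\frac{\lambda_{i'}}{\lambda_i}\,\kappa(s_i/s_{i'})\le1,
\]
the sum being over all ordered pairs. Let $H(s)=\sum_i\lambda_i\kappa(s/s_i)$.
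Since $\kappa$ is multiplicative on $(0,1]$ and on $[1,\infty)$, consecutive
indices $i,i^+$ satisfy
\begin{equation}\label{E:H}
H(s)\le2\lambda_i\kappa(s/s_i)+2\lambda_{i^+}\kappa(s/s_{i^+}),
\qquad s_i\le s\le s_{i^+}.
\end{equation}
As $H$ increases up to the first $s_i$, we have $H\le4$. Define
\[
\|\phi\|_X=\sup_{s>0}\frac{h_\phi(s)}{H(s)}
+\sum_{l=1}^\infty\ \sup_{k:\,l\in F_k}k!\,h_\phi(s_{(k,l)}),
\qquad
\phi_l=\sum_{k:\,l\in F_k}\frac{s_{(k,l)}^{-\alpha}}{k!}\chi_{(0,s_{(k,l)})}.
\]
The function $h_{\phi_l}$ consists of those terms of $H$ whose second index is
$l$, so $\|\phi_l\|_X\le3$. This gives (P4), and the other axioms are evident.
Also $t^\alpha\le4\varphi_X(t)$, so \eqref{E:Mcond} holds. The functions
\[
g_N(t)=\frac1N\sum_{l=1}^{2N}\sup_{s\ge t}h_{\phi_l}(s)
\]
satisfy $\|g_N\|_{Y_X}\le6$. We claim that $\varrho(g_N)\to\infty$.

Fix $K\ge1$, and let $N$ be so large that $k>8K$ whenever $F_k$ has $N$
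elements. Suppose that $g_N\lhd\phi$ and $\|\phi\|_X\le K$. Let $F_k$ be an
$N$-element subset of $\{1,\dots,2N\}$ and $t=\min_ls_{(k,l)}$. Then
$g_N(t)\ge1/k!$, so $h_\phi(s)\ge1/(2\,k!)$ for some $s\ge t$. Since
$h_\phi\le KH$, \eqref{E:H} provides $i$ with $s_i\ge t$ and
$\lambda_i\kappa(s/s_i)\ge1/(8K\,k!)$. As $k>8K$, this forces $i=(k,l)$ for
some $l\in F_k$, and $\kappa(s/s_i)\ge1/(8K)$. By \eqref{E:kappa}, the $l$-th
term of the series in $\|\phi\|_X$ is at least a number $c_K>0$ depending only
on $K$ and $\alpha$. The set of such $l$ meets every $N$-element subset of
$\{1,\dots,2N\}$, so it has more than $N$ elements. Thus $Nc_K\le K$, which is
false for large $N$. The claim follows.

Choose $N_j$ with $\varrho(g_{N_j})\ge4^j$. Then $\sum_{j\ge1}2^{-j}g_{N_j}$ is
the rearrangement of a function in $Y_X\setminus O_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MLZ}]
Let $X=L^{n/\gamma,q;\bA}$ and $t_j=|\{g^*>2^j\}|$. With
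$b_k=2^{k\gamma/n}\phi^*(2^k)$ as before,
\[
\|g\|_Y\approx\|2^jV(t_j)\|_{\ell^q(\mathbb Z)},\qquad
\|\phi\|_X\approx\|b_k\ell^{\bA}(2^k)\|_{\ell^q(\mathbb Z)} .
\]
Put $\tilde b_k=\sum_{i\le k}2^{-\varepsilon(k-i)}b_i$, where
$\varepsilon=1-\gamma/n$ if $d\ge n-\gamma$ and $\varepsilon=d/(np)$ otherwise.
As $\ell^{\bA}(2^k)\lesssim2^{\varepsilon|k-i|/2}\ell^{\bA}(2^i)$, we have
$\|\tilde b_k\ell^{\bA}(2^k)\|_{\ell^q}\lesssim\|\phi\|_X$. If $g\lhd\phi$, the
definition of $\lhd$ and \eqref{E:K} give
$g^*(t)\le C\sup\{\tilde b_k:2^k\ge t^{n/d}\}$. Since $V$ is nondecreasing and
$V\le\ell^{\bA}$, it follows that
\[
V(t_j)\lesssim\sup\{\ell^{\bA}(2^k):C\tilde b_k>2^j\}.
\]
Multiplying by $2^j$ and taking the $\ell^q$ norm, we get
$\|g\|_Y\lesssim\varrho(g)$. So $Y$ is a range partner.

Conversely, let $g$ be simple. For $t_j>0$ put $s_j=t_j^{n/d}$ if
$\alpha_0\le0$, and $s_j=\max\{t_j^{n/d},1\}$ otherwise. Let
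$\phi=\sup_j2^js_j^{-\gamma/n}\chi_{(0,s_j)}$. Then
$\ell^{\bA}(s_j)\approx V(t_j)$, so $\|\phi\|_X\lesssim\|g\|_Y$. Moreover
$s_j^{\gamma/n}\phi^{**}(s_j)\ge2^j$, and $R\phi\gtrsim2^j$ on an interval of
length at least $t_j/2$. Hence $cg\lhd\phi$ in both cases, and
$\varrho(g)\lesssim\|g\|_Y$. By Theorem~\ref{T:Mquasi}, $Y$ embeds into every
range partner with the Fatou property.

Finally, $Y$ is an r.i.~space up to equivalence. For $q<\infty$ this holds
because $V^q$ is equivalent to a concave function, and for $q=\infty$ because
$\sup Vg^*\approx\sup Vg^{**}$. If $\alpha_0<0<\alpha_\infty$ and $q<\infty$,
then $V(t)^q\approx\int_0^t\ell^{q\bA-1}(u)\,\frac{\mathrm du}u$, which gives
the last assertion. For $q=\infty$ it is immediate.
\end{proof}

\section{The Riesz potential}\label{S:riesz}

Let $0<\gamma<n$, and let $\omega$ be an arbitrary gauge. For a nonnegative
measure $\nu$ we put
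\begin{equation}\label{E:riesz}
I_\gamma\nu(y)=\int|x-y|^{\gamma-n}\dd\nu(x)
=(n-\gamma)\int_0^\infty\nu(B(y,r))\,r^{\gamma-n-1}\dd r,
\end{equation}
and $I_\gamma f=I_\gamma(f\dd x)$. As the kernel is positive, we consider only
nonnegative functions. For $a>0$ let $g_a(t)=g^{**}(a)$ if $t<a$, and
$g_a(t)=g^*(t)$ if $t\ge a$. Then
\begin{equation}\label{E:ga}
\int_0^tg_a=t\,g^{**}(\max\{t,a\}).
\end{equation}
For $\tau>0$ define $\delta(\tau)\in[0,\infty]$ by
$\{r:\theta(r)>\tau\}=(\delta(\tau),\infty)$, and set
\[
\cS g(\tau,t)=\int_{\delta(\tau)}^\infty
g_{\omega(r)}(t)\,\omega(r)\,r^{\gamma-n-1}\dd r,\qquad\tau,t>0 .
\]
This function is nonincreasing in each variable. We rearrange it with respect
to planar Lebesgue measure.

\begin{theorem}\label{T:Irearr}
Let $g\ge0$ be $\mu$-measurable, and rearrange potentials with respect to
Lebesgue measure on $\Rn$.

\textup{(a)} If $\mu$ is upper $\omega$-regular, then
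$I_\gamma(g\mu)\prec C\,\cS g$.

\textup{(b)} If $\mu$ is $\omega$-regular, then
$\cS g\prec C\,I_\gamma(g^\#\mu)$.

\noindent Here $C$ depends only on $n$, $\gamma$ and $A$.
\end{theorem}

The optimal partners follow from this inequality.

\begin{theorem}\label{T:Irange}
Let $\mu$ be $\omega$-regular and $0<a<\mu(\Rn)$. Let $X$ be an r.i.~space over
$\Rn$ with $\|\cS\chi_{(0,a)}\|_{X'}<\infty$. Then
\[
\sigma(g)=\|\cS g\|_{X'}
\]
is an r.i.~norm over $(\Rn,\mu)$, and $Y=Y(\sigma')$ is the smallest r.i.~space
such that $I_\gamma\colon X\to Y$. If $\|\cS\chi_{(0,a)}\|_{X'}=\infty$, then
no r.i.~space is a range partner of $X$.
\end{theorem}

\begin{theorem}\label{T:Idomain}
Let $\mu$ be $\omega$-regular, let $Y$ be an r.i.~space over $(\Rn,\mu)$, and
put
\[
\varrho(f)=\sup_{\|g\|_{Y'}\le1}\int_0^\infty f^*\,(\cS g)^* .
\]
If $\varrho(\chi_{(0,1)})<\infty$, then $\varrho$ is an r.i.~norm and defines
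the largest r.i.~space $X$ such that $I_\gamma\colon X\to Y$. Otherwise no
r.i.~space is a domain partner of $Y$.
\end{theorem}

For power gauges the second variable can be eliminated. With
$p=(n-d)/\gamma$, put
\[
Tg(s)=\begin{cases}
\displaystyle\int_{s^{d/n}}^\infty g^{**}(u)\,u^{-(n-\gamma)/d}\dd u
&\text{if }n-\gamma\le d\le n,\\[10pt]
\displaystyle\Bigl(\frac1s\int_{s^{d/n}}^\infty g^{**}(u)^{p'}\dd u\Bigr)^{1/p'}
&\text{if }0<d<n-\gamma .
\end{cases}
\]

\begin{theorem}\label{T:Ipower}
If $\omega(r)=r^d$, then $(\cS g)^{**}\approx Tg\approx(Tg)^{**}$. Hence $T$
may replace $\cS$ in Theorems~\ref{T:Irearr}--\ref{T:Idomain}, up to constants
depending also on $d$. In particular, for $d$-regular $\mu$, the space $X$ has
an r.i.~range partner if and only if $\xi\in X'$, where
$\xi(s)=s^{\gamma/n-1}$ for $s\ge1$ and, for $s<1$,
\[
\xi(s)=\begin{cases}
1&\text{if }d>n-\gamma,\\
1-\log s&\text{if }d=n-\gamma,\\
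s^{-1/p'}&\text{if }d<n-\gamma .
\end{cases}
\]
\end{theorem}

For $d=n$, the function $Tg$ is a multiple of the weighted Stieltjes transform
of $g^*$, and we recover \cite[Theorem~6.3]{EMMP}. The following example has
no counterpart for Lebesgue measure.

\begin{theorem}\label{T:ILZ}
Let $\mu$ be $d$-regular, $d<n-\gamma$, $p=(n-d)/\gamma$ and
$1\le q\le\infty$. Then $L^{p,q;\bA}$ has an r.i.~range partner for $I_\gamma$
if and only if $\alpha_0>1/q'$, or $q=1$ and $\alpha_0=0$. The optimal one
satisfies
\[
\|g\|_{Y'}\approx\Bigl\|t^{-1/q'}\ell^{-\bA}(t)\,
\|g^{**}\|_{L^{p'}(t,\infty)}\Bigr\|_{L^{q'}(0,\infty)} .
\]
In particular, the optimal range partner of $L^{p,1}$ is $L^p(\mu)$.
\end{theorem}

We begin the proofs with a substitute for subadditivity.

\begin{lemma}\label{L:sub}
If $g^{**}\le h_1^{**}+h_2^{**}$, then $\cS g\prec\cS h_1+\cS h_2$.
\end{lemma}

\begin{proof}
Let $D$ be a subset of the quadrant of finite area. Replace each section
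$\{t:(\tau,t)\in D\}$ by the interval of the same length starting at $0$, and
call the new set $D^\circ$. Then $|D^\circ|=|D|$. Monotonicity in $t$ and
\eqref{E:ga} give
$\int_D\cS g\le\int_{D^\circ}\cS g\le\int_{D^\circ}(\cS h_1+\cS h_2)$.
\end{proof}

The proof of (a) reduces the estimate to characteristic functions and dyadic
cubes, as in \cite{KK}. Here we sort the points of a set by their density
relative to $\omega$ and assign a rectangle in the quadrant to each density.

\begin{proof}[Proof of Theorem~\ref{T:Irearr}\textup{(a)}]
It suffices to find, for each bounded measurable $E\subset\Rn$, a set $D$ in
the quadrant with $|D|\le|E|$ and $\int_EI_\gamma(g\mu)\lesssim\int_D\cS g$.

Fix a half-open cube $Q_0\supset E$. Below, $Q$ denotes a dyadic subcube of
$Q_0$ and $l_Q$ its side length. We construct sets $G_j$, for $j\le j_0$, such
that
\begin{equation}\label{E:growth}
|G_j\cap Q|\le2^{j+1}\omega(l_Q)\qquad\text{for all }Q .
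\end{equation}
Take $j_0$ with $2^{j_0}\ge\theta(l_{Q_0})$ and put $G_{j_0}=E$. Given $G_j$,
let $\mathcal Q_j$ be the family of maximal cubes with
$|G_j\cap Q|>2^j\omega(l_Q)$, and put
\[
E_j=G_j\cap\bigcup\mathcal Q_j,\qquad G_{j-1}=G_j\setminus E_j,\qquad
t_j=2^{-j}|E_j| .
\]
Then \eqref{E:growth} holds for $j-1$. Taking $Q=Q_0$ shows that $|G_j|\to0$ as
$j\to-\infty$, so the sets $E_j$ partition $E$ up to a null set. The choice of
the cubes gives
\begin{equation}\label{E:cover}
\sum_{Q\in\mathcal Q_j}\omega(l_Q)\le t_j,\qquad
l_Q>\delta_j:=\delta(2^j)\quad\text{for }Q\in\mathcal Q_j .
\end{equation}

Fix $j$ with $t_j>0$, and let $u_r(x)=|E_j\cap B(x,r)|$. By \eqref{E:riesz} and
Fubini's theorem,
\[
\int_{E_j}I_\gamma(g\mu)=(n-\gamma)\int_0^\infty
\Bigl(\int gu_r\dd\mu\Bigr)r^{\gamma-n-1}\dd r .
\]
From \eqref{E:growth} we get $u_r\lesssim2^j\min\{\omega(r),t_j\}$, while
$\int u_r\dd\mu\le A\,2^j\omega(r)t_j$. So \eqref{E:bath} yields
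\[
\int gu_r\dd\mu\lesssim
W(r):=2^j\omega(r)\,t_j\,g^{**}(\max\{t_j,\omega(r)\}).
\]
We use this for $r>\delta_j$.

Suppose that $\delta_j>0$ and $r\le\delta_j$. Then $u_r\lesssim r^n$. By
\eqref{E:cover}, $u_r$ vanishes outside $\bigcup_{Q\in\mathcal Q_j}3Q$, a set
of $\mu$-measure at most $Ct_j$. Hence
\[
\int_0^{\delta_j}\Bigl(\int gu_r\dd\mu\Bigr)r^{\gamma-n-1}\dd r
\lesssim\delta_j^\gamma\,t_j\,g^{**}(t_j)
\lesssim\int_{\delta_j}^{2\delta_j}W(r)\,r^{\gamma-n-1}\dd r .
\]
For the last step, note that $\theta(\delta_j)=2^j$. Thus
$2^j\omega(r)\ge\delta_j^n$ on $(\delta_j,2\delta_j)$, and there also
$\omega(r)\le2^n\omega(\delta_j)\le2^nt_j$ by \eqref{E:cover}.

Let $D_j=(2^{j-1},2^j)\times(0,t_j)$. By \eqref{E:ga} we have shown that
\[
\int_{E_j}I_\gamma(g\mu)\lesssim\int_{\delta_j}^\infty W(r)\,r^{\gamma-n-1}\dd r
=2^j\int_0^{t_j}\cS g(2^j,t)\dd t\le2\int_{D_j}\cS g .
\]
The rectangles $D_j$ are disjoint and their total area is $|E|/2$. Their union
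is the required set $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Irearr}\textup{(b)}]
Let $h(t)=g^*(2^nAt)$. Then $g^{**}\le2^nAh^{**}$, so by Lemma~\ref{L:sub} it
suffices to estimate $\cS h$. For $z\in\Gamma\setminus\{x_0\}$ and $r>0$ we have
\begin{equation}\label{E:local}
\int_{B(z,2r)}g^\#\dd\mu\ge A^{-1}\omega(r)\,h_{\omega(r)}(t(z)).
\end{equation}
Indeed, if $r\le|z-x_0|$, then $g^\#\ge h(t(z))=h_{\omega(r)}(t(z))$ on
$B(z,r)$. If $r>|z-x_0|$, then $B(z,2r)\supset B(x_0,r)$, and
Lemma~\ref{L:basic}(ii) bounds the integral from below by
$A^{-1}\omega(r)h^{**}(\omega(r))$.

If $|y-z|\le\delta(\tau)<r$, then $B(y,3r)\supset B(z,2r)$. Thus
\eqref{E:riesz} and \eqref{E:local} give
\begin{equation}\label{E:ball}
I_\gamma(g^\#\mu)(y)\ge c\,\cS h(\tau,t(z))\qquad
\text{whenever }|y-z|\le\delta(\tau).
\end{equation}
Fix $\lambda>0$ and put
\[
U=\{I_\gamma(g^\#\mu)>c\lambda\},\qquad
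N(t)=|\{\tau:\cS h(\tau,t)>\lambda\}| .
\]
We claim that $\int_0^\infty N\lesssim|U|$. We may assume that $|U|<\infty$.
The set $U$ is open, by lower semicontinuity, and
$r_z=\dist(z,\Rn\setminus U)$ is bounded. If $\cS h(\tau,t(z))>\lambda$, then
$\delta(\tau)<\infty$ and, by \eqref{E:ball}, $r_z>\delta(\tau)$. This means
that $z\in U$ and $\tau<\theta(r_z)$. Hence $N(t(z))\le\theta(r_z)$ for
$z\in U$, and $N(t(z))=0$ otherwise.

The function $N$ is nonincreasing. It vanishes for $t\ge\omega(\infty)$,
because there $h_{\omega(r)}(t)=h(t)=0$ in view of
$\mu(\Rn)\le A\omega(\infty)$. By Lemma~\ref{L:basic}(ii),
\[
\int_0^\infty N\le A\int N(t(z))\dd\mu(z)\le A\int_U\theta(r_z)\dd\mu(z).
\]
Vitali's lemma selects disjoint balls $B(z_i,r_i)\subset U$ among the balls
$B(z,r_z)$, $z\in U$, such that each $B(z,r_z)$ meets one with $r_z\le2r_i$.
Then $z\in B(z_i,3r_i)$, and so
\[
\int_U\theta(r_z)\dd\mu(z)\le A\sum_i\theta(2r_i)\,\omega(3r_i)
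\lesssim\sum_ir_i^n\lesssim|U| .
\]
This proves the claim, that is,
$|\{\cS h>\lambda\}|\lesssim|\{I_\gamma(g^\#\mu)>c\lambda\}|$ for all
$\lambda>0$. Therefore $\cS h\prec CI_\gamma(g^\#\mu)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:Irange} and~\ref{T:Idomain}]
By Fubini's theorem, $I_\gamma\colon X\to Y$ is equivalent to
$\|I_\gamma(g\mu)\|_{X'}\lesssim\|g\|_{Y'}$. Theorem~\ref{T:Irearr} and
Lemma~\ref{L:basic}(i) therefore show that, for any r.i.~spaces $X$ and $Y$,
\begin{equation}\label{E:red}
I_\gamma\colon X\to Y\iff\sigma(g)\lesssim\|g\|_{Y'}
\iff\varrho(f)\lesssim\|f\|_X .
\end{equation}
The functional $\sigma$ is subadditive by Lemma~\ref{L:sub}. It satisfies (P5)
because $\cS g$ is at least a fixed multiple of $g^{**}(\omega(2))$ on
$(0,\theta(1))\times(0,\omega(1))$. Axioms (P2), (P3) and (P6) are clear. The
functional $\varrho$ is a supremum of Lorentz norms. Thus each of them is an
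r.i.~norm if and only if it satisfies (P4), and by subadditivity (P4) is
equivalent to the stated hypothesis. All the assertions now follow from
\eqref{E:red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Ipower}]
By monotone convergence we may take $g$ simple. The function $Tg$ is
nonincreasing, and the substitution $u=s^{d/n}v$ shows that
$s^{1-\gamma/n}Tg(s)$ is nondecreasing. Hence
$Tg\le(Tg)^{**}\le\frac n\gamma Tg$.

Fix $s$, and put $L=s^{1/n}$, $a=L^d$ and
\[
J=\int_L^\infty g^{**}(r^d)\,r^{d+\gamma-n-1}\dd r
=\frac1d\int_a^\infty g^{**}(u)\,u^{-(n-\gamma)/d}\dd u
\gtrsim s^{\gamma/n-1}\int_0^ag^* .
\]
On the rectangle $(0,\theta(L))\times(0,a)$, whose area is $s$, we have
$\cS g\ge J$. Everywhere $\cS g\le J+\cS_Lg$, where $\cS_L$ is the part of the
integral defining $\cS$ with $r<L$. Thus
\begin{equation}\label{E:J}
J\le(\cS g)^{**}(s)\le J+(\cS_Lg)^{**}(s).
\end{equation}

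Let $d\ge n-\gamma$, so that $J=Tg(s)/d$. For $r<L$, \eqref{E:ga} shows that
the function $\chi_{(0,\theta(r))}(\tau)g_{\omega(r)}(t)$ has maximal
rearrangement $g^{**}(sr^{d-n})$ at $s$. Hence
\[
(\cS_Lg)^{**}(s)\le\int_0^Lg^{**}(sr^{d-n})\,r^{d+\gamma-n-1}\dd r .
\]
If $d>n-\gamma$, this is at most $Cg^{**}(a)L^{d+\gamma-n}\lesssim J$. If
$d=n-\gamma$, it equals $Tg(s)/\gamma$.

Let $d<n-\gamma$ and $\bar g=\min\{g^*,g^*(a)\}$. Now
$J\approx s^{\gamma/n-1}\int_0^ag^*$. For $u>a$,
\[
\max\Bigl\{\frac1u\int_0^ag^*,\ \bar g(u)\Bigr\}\le g^{**}(u)
\le\frac1u\int_0^ag^*+\bar g^{**}(u).
\]
Also $\|\bar g\|_{L^{p'}(0,a)}\le a^{-1/p}\int_0^ag^*$ and
$(s/a)^{1/p}=s^{\gamma/n}$. So Hardy's inequality gives
\begin{equation}\label{E:T}
Tg(s)\approx s^{\gamma/n-1}\int_0^ag^*+s^{-1/p'}\|\bar g\|_{p'} .
\end{equation}
Put $F(\tau,t)=\tau^{-1/p'}\bar g(t)$. Then
$|\{F>\lambda\}|=(\|\bar g\|_{p'}/\lambda)^{p'}$, so
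$F^{**}(s)\approx F^*(s)=s^{-1/p'}\|\bar g\|_{p'}$.

We have $\cS_Lg=\cS_L(g^*-\bar g)+\cS_L\bar g$. The integral of the first term
over the quadrant is at most $\gamma^{-1}s^{\gamma/n}\int_0^ag^*$. Since
$\bar g$ is constant on $(0,a)$, the second term is at most
$\bar g(t)\int_{\delta(\tau)}^\infty r^{d+\gamma-n-1}\dd r=CF(\tau,t)$. With
\eqref{E:J} and \eqref{E:T}, this gives $(\cS g)^{**}(s)\lesssim Tg(s)$.

For the converse we may assume that $\bar g\ne0$. The set $\{F>F^*(s)\}$ has
area $s$. On it $\tau<s/a=\theta(L)$, because
$\|\bar g\|_{p'}^{p'}\ge ag^*(a)^{p'}$. For such $\tau$ and for
$r<2\delta(\tau)$ we have $\omega(r)\le2^da$, whence
$g_{\omega(r)}\ge2^{-d}\bar g$. Integration over
$(\delta(\tau),2\delta(\tau))$ gives $\cS g\gtrsim F$ on this set. So
$(\cS g)^{**}(s)\gtrsim J+F^*(s)\approx Tg(s)$.

Finally, direct computation shows that $T\chi_{(0,1)}\approx\xi$.
\end{proof}

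\begin{proof}[Proof of Theorem~\ref{T:ILZ}]
Apply Theorem~\ref{T:Ipower} with $X'=L^{p',q';-\bA}$. As $p<n/\gamma$, we have
$\xi\in X'$ if and only if $s^{-1/q'}\ell^{-\bA}(s)\in L^{q'}(0,1)$. The formula
follows on substituting $t=s^{d/n}$. For $q=1$ and $\bA=[0,0]$ it reads
$\|g\|_{Y'}\approx\|g^{**}\|_{p'}\approx\|g\|_{p'}$.
\end{proof}

\section{The Sobolev trace operator}

Let $\Omega\subset\Rn$ be a bounded Lipschitz domain, $m\in\mathbb N$,
$0<d<n-m$ and $p=(n-d)/m$. Let $T$ be the operator of
Section~\ref{S:riesz} with $\gamma=m$, and put
$D^mu=\sum_{k=0}^m|\nabla^ku|$. We assume that $\mu$ is supported in
$\overline\Omega$ and is $\omega$-regular for $\omega(r)=\min\{r,1\}^d$. For
r.i.~spaces $X$ over $\Omega$ and $Y$ over $(\overline\Omega,\mu)$ we study the
inequality
\begin{equation}\label{E:sob}
\|u\|_Y\le C\|D^mu\|_X,\qquad u\in C^\infty(\Rn).
\end{equation}

\begin{theorem}\label{T:sob}
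If $X\hookrightarrow L^{p,1}(\Omega)$, then
\[
\sigma(g)=\|Tg\|_{X'(0,|\Omega|)}
\]
is an r.i.~norm, and $Y=Y(\sigma')$ is the smallest r.i.~space for which
\eqref{E:sob} holds. Otherwise \eqref{E:sob} fails for every r.i.~space $Y$.
\end{theorem}

Sufficient conditions for \eqref{E:sob} were found in \cite{CPS}. What is new
here is the optimality for every $X$.

\begin{proof}
The operator $T$ is subadditive, and \eqref{E:T} gives (P5) for $\sigma$. Axiom
(P4) means that $s^{-1/p'}\in X'(0,|\Omega|)$, that is,
$X\hookrightarrow L^{p,1}(\Omega)$. It therefore suffices to prove that
\eqref{E:sob} is equivalent to $\sigma(g)\lesssim\|g\|_{Y'}$.

Sobolev's estimate for domains with the cone property
\cite[Lemma~4.15]{AF}, together with continuity, gives
\begin{equation}\label{E:rep}
|u|\lesssim I_m(\chi_\Omega D^mu)\quad\text{on }\overline\Omega .
\end{equation}
Since $\mu$ is upper $d$-regular, Theorems~\ref{T:Irearr}(a)
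and~\ref{T:Ipower} and Hardy's lemma yield, for $g\ge0$,
\[
\int|u|g\dd\mu\lesssim\int_\Omega D^mu\;I_m(g\mu)
\lesssim\int_0^{|\Omega|}(\chi_\Omega D^mu)^*\,Tg\le\|D^mu\|_X\,\sigma(g).
\]
This proves one implication.

Assume \eqref{E:sob}, and let $g\ge0$ be bounded and $0<s\le|\Omega|$. With
$a=s^{d/n}$ and $\bar g$ as in \eqref{E:T}, put
\[
v=\tfrac12s^{m/n}\chi_{(0,a)}
+\tfrac12s^{1/p}\bigl(\bar g/\|\bar g\|_{p'}\bigr)^{p'-1},
\]
omitting the second term if $\bar g=0$. Then $v$ is nonincreasing. Since
$\bar g\le a^{-1/p'}\|\bar g\|_{p'}$, and by \eqref{E:T},
\[
v\le s^{m/n},\qquad\int_0^\infty v^p\le s,\qquad
\int_0^\infty g^*v\gtrsim s\,Tg(s).
\]
For $j\le0$ let $\delta_j=v(2^{(j-1)d})^{1/m}\le s^{1/n}$. Let $E_s$ be the
union of the open $\delta_j$-neighbourhoods of the sets
$\Gamma\cap B(x_0,2^j)$. Those with $2^j\le s^{1/n}$ lie in $B(x_0,2s^{1/n})$.
For the others $\delta_j<2^j\le1$, and Lemma~\ref{L:basic}(iii) applies. Thus
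\[
|E_s|\lesssim s+\sum_{j\le0}2^{jd}\,v(2^{(j-1)d})^p\lesssim s .
\]

Let $\rho=\dist(\cdot,\Rn\setminus E_s)$. By
\cite[Chapter~VI, Theorem~2]{St} there is $\Delta\in C^\infty(E_s)$ with
$\Delta\approx\rho$ and $|\nabla^k\Delta|\lesssim\rho^{1-k}$, the constants
depending only on $n$ and $k$. Put $u_s=\Delta^m$ on $E_s$ and $u_s=0$
elsewhere. Then $|\nabla^ku_s|\lesssim\rho^{m-k}$ on $E_s$ for $k\le m$, and
$\rho\lesssim|\Omega|^{1/n}$. So $u_s\in W^{m,\infty}(\Rn)$ and
$D^mu_s\lesssim\chi_{E_s}$ almost everywhere. If $z\in\Gamma$ and
$2^{j-1}\le|z-x_0|<2^j\le1$, then
$u_s(z)\gtrsim\delta_j^m\ge v(t(z))$. By Lemma~\ref{L:basic}(ii), and since
$\mu(\Rn)\le A$,
\[
\int g^\#u_s\dd\mu\gtrsim\int_0^1g^*(At)v(t)\dd t
\ge\frac1A\int_0^\infty g^*v\gtrsim s\,Tg(s)\gtrsim\int_0^sTg .
\]

Now let $\phi=\sum_kc_k\chi_{(0,s_k)}$ be a finite sum with $c_k>0$ and
$s_k\le|\Omega|$, and put $u=\sum_kc_ku_{s_k}$. The subadditivity of
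$f\mapsto f^{**}$ gives $D^mu\prec C\phi$. The same holds for the
mollifications of $u$, which converge to $u$ uniformly. So \eqref{E:sob} gives
$\|u\|_Y\lesssim\|\phi\|_X$, and
\[
\int_0^{|\Omega|}\phi\,Tg\lesssim\int g^\#u\dd\mu
\le\|g\|_{Y'}\|u\|_Y\lesssim\|g\|_{Y'}\|\phi\|_X .
\]
As $Tg$ is nonincreasing, the supremum over such $\phi$ yields
$\sigma(g)\lesssim\|g\|_{Y'}$. Monotone convergence removes the assumption that
$g$ is bounded.
\end{proof}

\begin{remark}
The first implication used only the upper bound for $\mu$. Hence, for every
$X$, regular measures are the least favourable among the upper $d$-regular
ones. If $X\hookrightarrow L^{p,1}(\Omega)$, then the trace of a function in
$W^mX(\Omega)$ is defined by smooth approximation in $W^mL^{p,1}(\Omega)$.
Since $I_m\colon L^{p,1}\to L^p(\mu)$, estimate \eqref{E:rep} persists
$\mu$-almost everywhere. Thus $Y(\sigma')$ is the optimal target of the whole
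space $W^mX(\Omega)$.
\end{remark}

\end{document}
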